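\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mbX}{\partial_* X}
\newcommand{\mbY}{\partial_* Y}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Sharp conditions for a Morse boundary to determine a space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homeomorphism $f$ between the Morse boundaries of two proper, cocompact spaces is known to come from a quasi-isometry when both $f$ and $f^{-1}$ are 2-stable and quasi-mobius. We show that for CAT(0) spaces two of these four conditions suffice, and that continuity is not needed: a bijection $f$ comes from a quasi-isometry if and only if $f$ is 2-stable and $f^{-1}$ is quasi-mobius. A version of this holds for all proper, cocompact geodesic spaces. Up to exchanging $f$ and $f^{-1}$, no other two of the conditions suffice. In particular, we construct right-angled Artin groups which are not quasi-isometric, together with a homeomorphism of their Morse boundaries which is quasi-mobius in both directions. This disproves a conjecture of Charney and Murray.
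\end{abstract}

\maketitle

\section{Introduction}

The large scale geometry of a hyperbolic group can be read off from its boundary. By a theorem of Paulin \cite{Pau}, a homeomorphism between two such boundaries extends to a quasi-isometry precisely when it is quasi-mobius, that is, when it distorts cross-ratios in a controlled way.

Outside the hyperbolic setting, a substitute for this boundary is the Morse boundary $\mbX$. It was constructed by Charney and Sultan \cite{CS} for CAT(0) spaces and by Cordes \cite{Co} for proper geodesic spaces. Its points are the directions in which $X$ looks hyperbolic, but they do not all look so to the same degree. A second condition on boundary maps therefore appears. A map is \emph{2-stable} if it takes uniformly Morse geodesics to uniformly Morse geodesics. Charney and Murray \cite{CM} proved that a homeomorphism $f:\mbX\to\mbY$ between the boundaries of proper, cocompact CAT(0) spaces, with at least three points, is induced by a quasi-isometry if and only if it satisfies all of the following.
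\begin{enumerate}
\item $f$ is 2-stable,
\item $f^{-1}$ is 2-stable,
\item $f$ is quasi-mobius,
\item $f^{-1}$ is quasi-mobius.
\end{enumerate}
Here and below, quasi-mobius is a condition in one direction only, as in \cite{CCM}; in \cite{CM} the word stands for (3) and (4) together. Charney and Murray conjectured that (3) and (4) imply (1) and (2).

Their theorem has since been extended to hierarchically hyperbolic groups by Mousley and Russell \cite{MR}, and to all proper, cocompact geodesic spaces by Charney, Cordes and Murray \cite{CCM}. Liu \cite{Liu} gave characterizations of bi-H\"older, quasi-symmetric and quasi-conformal type, each of which includes a form of stability. Han and Liu \cite{HL} replaced cocompactness by a uniform perfectness condition, and Qing and Zalloum \cite{QZ} treated sublinearly Morse boundaries. These theorems all start from a homeomorphism, and they require both stability and control of distortion in both directions.

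In this paper we determine which pairs of the four conditions are sufficient.

\begin{maintheorem}
Let $X$ and $Y$ be proper, cocompact geodesic spaces such that $\mbX$ has at least 3 points, and let $f:\mbX\to\mbY$ be a bijection.
\begin{enumerate}
\item[(a)] If $X$ is CAT(0), then $f$ is induced by a quasi-isometry $X\to Y$ if and only if $f$ is 2-stable and $f^{-1}$ is quasi-mobius.
\item[(b)] In general, $f$ is induced by a quasi-isometry $X\to Y$ if and only if $f$ is 2-stable and $f^{-1}$ is quasi-mobius and centered.
\end{enumerate}
\end{maintheorem}

The definitions are in Section \ref{maps}. In CAT(0) spaces our cross-ratio is that of \cite{CM}. Being centered is a thinness condition on image triangles. It holds for every 2-stable map and for every injection into the Morse boundary of a CAT(0) space. Thus (b) contains the theorems of \cite{CM} and \cite{CCM}.

The remaining stability hypothesis cannot be traded for condition (3). Let $F_4$ be the free group of rank four, and for $m\ge1$ consider the rank one CAT(0) group
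$$G_m=(F_4\times\Z^m)*(F_4\times\Z^m).$$
It has asymptotic dimension $m+1$ by \cite{BDK}, so no two of these groups are quasi-isometric.

\begin{theorem}\label{counter}
For all $m,m'\geq 1$ there is a homeomorphism $f:\partial_*G_m\to\partial_*G_{m'}$ such that $f$ and $f^{-1}$ are both quasi-mobius. If $m\ne m'$, neither of them is 2-stable.
\end{theorem}

So the conjecture of Charney and Murray is false, and the quasi-mobius structure on the Morse boundary of a rank one CAT(0) group does not even determine its asymptotic dimension. Adding two much easier examples, we obtain the following.

\begin{cor}
For homeomorphisms between Morse boundaries of proper, cocompact CAT(0) spaces, with at least 3 points, a pair of the conditions (1)--(4) implies the other two if and only if the pair is $\{(1),(4)\}$ or $\{(2),(3)\}$.
\end{cor}

As in \cite{Pau, CM, CCM}, we extend $f$ to the interior using centers of ideal triangles. In those papers a quasi-inverse is obtained by repeating the construction for $f^{-1}$, which our hypotheses do not allow. We use instead a packing argument and the recurrence property of Morse geodesics from \cite{DMS, ADT}. The boundaries in Theorem \ref{counter} were already known to be homeomorphic \cite{CCS, Zb}, so the issue there is to control cross-ratios. We do this by a back-and-forth construction whose main tool is a variant of the ``Alice's diary'' encoding of Buyalo, Dranishnikov and Schroeder \cite{DS, BDS}.

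\section{Preliminaries}

Throughout, $X$ is a proper geodesic space. It is \emph{cocompact} if its isometry group acts cocompactly.

\subsection{Morse geodesics}
A geodesic is \emph{$N$-Morse}, for a function $N$ called a gauge, if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints on it stays within $N(\lambda,\epsilon)$ of it. The Morse boundary $\mbX$ is the set of asymptotic classes of Morse rays. It is topologized as the direct limit, over $N$, of the spaces of classes of $N$-Morse rays from a basepoint. For distinct $a,b\in\mbX$ we write $(a,b)$ for the set of bi-infinite geodesics from $a$ to $b$. A subset of $\mbX$ is \emph{$N$-Morse} if all geodesics joining two of its points are $N$-Morse.

We use four known facts. For the first three see \cite{Co} and \cite[Section 2]{CCM}. The last is due to Aougab, Durham and Taylor \cite[Section 3]{ADT}, following \cite{DMS}.

\begin{enumerate}
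\item[(M1)] {\bf Limits.} If $a_n$ and $b_n$ go to infinity along rays representing distinct points $a,b\in\mbX$, then any sequence of segments $[a_n,b_n]$ subconverges to a geodesic in $(a,b)$. Every geodesic in $(a,b)$ is Morse.

\item[(M2)] {\bf Equivalent geodesics.} Given $N$ and $r$, there are $N'$ and $C$ with the following property. Let $\rho$ be a subray of an $N$-Morse geodesic, and let $\rho'$ be an asymptotic ray starting within $r$ of $\rho(0)$. Then $\rho'$ is $N'$-Morse and at Hausdorff distance at most $C$ from $\rho$. The same conclusion holds for two bi-infinite geodesics $\rho,\rho'$ with the same endpoints, if $\rho$ is $N$-Morse.

\item[(M3)] {\bf Triangles.} If two sides of a triangle with vertices in $X\cup\mbX$ are $N$-Morse, then the third is $N'$-Morse and the triangle is $\delta$-slim, where $N'$ and $\delta$ depend only on $N$.

\item[(M4)] {\bf Middle recurrence.} Given $N$ and $C$, there is $r$ with the following property. If $x,y$ lie on an $N$-Morse geodesic, then every path from $x$ to $y$ of length less than $C\,d(x,y)$ passes within $r$ of the middle third of the subsegment from $x$ to $y$.
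\end{enumerate}

In a CAT(0) space, a geodesic $\alpha$ is \emph{$D$-contracting} if any $x,y$ with $d(x,y)<d(x,\alpha)$ have nearest points on $\alpha$ at distance at most $D$. There, the Morse and contracting properties are equivalent, with each of $N$ and $D$ controlled by the other \cite{CS}.

\subsection{Centers and stars}

\begin{definition}
A point $x\in X$ is \emph{$K$-close to $(a,b)$} if it lies within $K$ of every geodesic in $(a,b)$. It is a \emph{$K$-center} of a triple in $\mbX$ if it is $K$-close to all three pairs. A finite set $A\subset\mbX$ with at least two points is an \emph{$(N,K)$-star at $x$} if it is $N$-Morse and $x$ is $K$-close to $(a,b)$ for all distinct $a,b\in A$.
\end{definition}

By (M2) and (M3), an $N$-Morse triple has a $K$-center, with $K$ depending only on $N$. For each $b\in\mbX$ fix a ray $\rho_b$ representing it, and let $\beta_b(x)=\lim_{t\to\infty} (d(x,\rho_b(t))-t)$ be its Busemann function. This function is 1-Lipschitz. It is important that the next lemma involves no gauge.

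\begin{lemma}\label{centers}
Let $a,b,c\in\mbX$ be distinct and let $\alpha\in(a,c)$. Suppose $x$ is within $K$ of $\alpha$ and is $K$-close to $(a,b)$ and to $(b,c)$. Then $\beta_b$ attains a minimum on $\alpha$, and every minimum point is within $5K$ of $x$. In particular, any two $K$-centers of a triple are within $10K$ of each other.
\end{lemma}

\begin{proof}
Choose $x'\in\alpha$ within $K$ of $x$, and let $p\in\alpha$ lie between $x'$ and $a$. Let $a_n\to a$ along $\alpha$ and put $b_n=\rho_b(n)$. By (M1), along a subsequence $[a_n,b_n]$ passes within $K+o(1)$ of $x$. Hence
$$d(a_n,x)+d(x,b_n)\le d(a_n,p)+d(p,b_n)+2K+o(1).$$
Since $d(a_n,x)\ge d(a_n,p)+d(p,x')-K$, we get
$$\beta_b(p)\ge\beta_b(x)+d(p,x')-3K\ge\beta_b(x')+d(p,x')-4K.$$
The same holds on the other side of $x'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{stars}
\begin{enumerate}
\item If $X$ is cocompact and $\mbX$ has at least 3 points, there are $N_0,K_0$ such that at every $x\in X$ there is an $(N_0,K_0)$-star with nine points.
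\item Given $N,K$, there are $N',K'$ with the following property. If $A$ and $B$ are $(N,K)$-stars at $x$, then by discarding at most $2|B|$ points of $A$ we obtain a set $A'$, disjoint from $B$, such that $A'\cup B$ is an $(N',K')$-star at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some triple has a $K$-center. Its translates are coarsely dense in the unbounded space $X$, and each is a $K$-center of some triple. By Lemma \ref{centers} there are infinitely many triples, so $\mbX$ is infinite. Any nine points form a star at a basepoint for suitable constants. Now translate this star, using cocompactness.

(2) The rays from $x$ to the points of $A\cup B$ are uniformly Morse by (M2), so $A\cup B$ is $N'$-Morse by (M3). Let $b\in B$ and let $a_1,a_2\in A\setminus\{b\}$ be distinct. A triangle with vertices $a_1,a_2,b$ is uniformly slim, so by (M2), $x$ is $K'$-close to $(a_1,b)$ or to $(a_2,b)$. Thus at most one $a\in A\setminus\{b\}$ is such that $x$ is not $K'$-close to $(a,b)$. For each $b\in B$, discard this point and $b$ itself.
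\end{proof}

\section{Maps induced by quasi-isometries}\label{maps}

\subsection{Cross-ratios}
For distinct $a,b,c\in\mbX$ and $\alpha\in(a,c)$, choose a point $\pi_\alpha(b)\in\alpha$ at which $\beta_b|_\alpha$ is minimal. All of our results hold for every such choice. In a CAT(0) space, the projection used in \cite{CM} is the barycenter of the limit points of nearest point projections to $\alpha$ of rays representing $b$. These limit points minimize the convex function $\beta_b|_\alpha$, and hence so does their barycenter. So that projection is one of the permitted choices.

\begin{definition}
The (unsigned) \emph{cross-ratio} of distinct points $a,b,c,d\in\mbX$ is
$$[a,b,c,d]=\sup_{\alpha\in(a,c)}d(\pi_\alpha(b),\pi_\alpha(d)).$$
An injective map $f:\mbX\to\mbY$ is \emph{quasi-mobius} if for every $N$ there is a non-decreasing function $\psi_N:[0,\infty)\to[0,\infty)$ such that
$$[fa,fb,fc,fd]\le\psi_N([a,b,c,d])$$
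for every $N$-Morse quadruple $\{a,b,c,d\}$.
\end{definition}

By Lemma \ref{centers}, if $x$ and $x'$ are $K$-centers of $\{a,b,c\}$ and $\{a,c,d\}$, then
\begin{equation}\label{cr}
\big|\,[a,b,c,d]-d(x,x')\,\big|\le 10K.
\end{equation}
So on $N$-Morse quadruples our cross-ratio agrees with that of \cite{CCM}, which is defined by centers, up to a constant depending on $N$. In particular, a 2-stable map is quasi-mobius in our sense if and only if it is so in theirs.

\subsection{Two-stable and centered maps}

\begin{definition}
An injective map $f:\mbX\to\mbY$ is \emph{2-stable} if for every $N$ there is $N'$ such that $f$ takes $N$-Morse pairs to $N'$-Morse pairs. An injective map $g:\mbY\to\mbX$ is \emph{centered} if for every $N$ there is $K$ such that $\{gu,gv,gw\}$ has a $K$-center whenever the triple $\{u,v,w\}$ and the pair $\{gu,gv\}$ are both $N$-Morse.
\end{definition}

\begin{lemma}\label{centered}
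An injective map $g:\mbY\to\mbX$ is centered if it is 2-stable, or if $X$ is CAT(0).
\end{lemma}

\begin{proof}
The first case holds because Morse triples have centers. Suppose $X$ is CAT(0). We show that if $\alpha\in(a,b)$ is $D$-contracting, then every triple $\{a,b,c\}$ has a $K$-center, with $K$ depending only on $D$.

Let $p(x)$ be the nearest point of $\alpha$ to $x$. There is $\delta=\delta(D)$ such that every segment from $x$ to a point of $\alpha$ passes within $\delta$ of $p(x)$ \cite{BF, CS}. Taking limits, so do the rays from $x$ to $a$ and to $b$. Put $p_t=p(\rho_c(t))$ and let $\eta\in(c,a)\cup(c,b)$. The point $\rho_c(t)$ stays at bounded distance from $\eta$, while its distance to $\alpha$ tends to infinity. By the contracting property, $\eta$ passes within $\delta+D$ of $p_t$ for all large $t$. Applying this to one geodesic in $(c,a)$ and one in $(c,b)$ shows that $p_t$ is bounded. An accumulation point of $p_t$ is $(\delta+D)$-close to $(c,a)$ and $(c,b)$, and it is uniformly close to $(a,b)$ by (M2).
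\end{proof}

\begin{theorem}\label{forward}
A quasi-isometry $h:X\to Y$ induces a homeomorphism $\partial_*h:\mbX\to\mbY$. This map and its inverse are 2-stable, quasi-mobius and centered.
\end{theorem}

\begin{proof}
Everything but the last property is proved in \cite[Section 3]{CCM}, applied to $h$ and to a quasi-inverse. The last property follows from Lemma \ref{centered}.
\end{proof}

\section{Quasi-isometries induced by bijections}

We now prove the converse. \emph{In this section $X$ and $Y$ are proper, cocompact geodesic spaces, $\mbX$ has at least 3 points, $f:\mbX\to\mbY$ is a 2-stable bijection, and $g=f^{-1}$ is quasi-mobius and centered.}

A constant or gauge is \emph{uniform} if it depends only on $X$, $Y$, $f$ and the parameters in the statement being proved. We say ``center'', ``star'' and ``close'' without qualification when the constants are uniform, and we write $x\approx x'$ when $d(x,x')$ is uniformly bounded. By \eqref{cr}, the quasi-mobius property gives the following.

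\begin{enumerate}
\item[(Q)] If $\{u,v,w,z\}\subset\mbY$ is uniformly Morse, and the triples $\{u,v,w\}$ and $\{u,v,z\}$ have a common center, then $\pi_\alpha(gw)\approx\pi_\alpha(gz)$ for every $\alpha\in(gu,gv)$.
\end{enumerate}

\subsection{Extending $f$ to the interior}

\begin{lemma}\label{pull}
Given $N,K$, there is $K'$ with the following property. Let $\{a,b,c\}$ be an $(N,K)$-star at $x$ and let $w\in\mbY\setminus\{fa,fb\}$. Suppose that $\{fa,fb,fc,w\}$ is $N$-Morse and that $\{fa,fb,fc\}$ and $\{fa,fb,w\}$ have a common $K$-center. Then $x$ is a $K'$-center of $\{a,b,gw\}$.
\end{lemma}

\begin{proof}
Let $\alpha\in(a,b)$. Since $g$ is centered, $\{a,b,gw\}$ has a center $x'$. By Lemma \ref{centers} and (Q), $x'\approx\pi_\alpha(gw)\approx\pi_\alpha(c)\approx x$.
\end{proof}

The next proposition takes the place of the quasi-mobius condition on $f$.

\begin{proposition}\label{push}
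Given $N,K$, there are $N',K'$ such that if $A$ is an $(N,K)$-star at $x$ with at least three points, then $f(A)$ is an $(N',K')$-star at some point of $Y$.
\end{proposition}

\begin{proof}
The set $f(A)$ is uniformly Morse, so each of its triples has a center. We must show that these centers are uniformly close. Any two triples differ by at most three exchanges of a point. So it suffices to take distinct $a,b,c,d\in A$, with images $u,v,w,z$, and compare the centers of $\{u,v,w\}$ and $\{u,v,z\}$. Let $\gamma\in(u,v)$, oriented from $u$ to $v$. Exchanging $c$ and $d$ if necessary, we may take these centers to be $\gamma(0)$ and $\gamma(\ell)$ with $\ell>0$. We will bound $\ell$.

By Lemma \ref{stars}, for each $t\in[0,\ell]$ there is $s_t\in\mbY$ such that $\{u,v,s_t\}$ is a star at $\gamma(t)$. We take $s_0=w$ and $s_\ell=z$. By (M3), the set consisting of $u$, $v$ and all the $s_t$ is uniformly Morse. We claim that there is a uniform $R>0$ such that, whenever $t'\ge t+R$,
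\begin{equation}\label{flip}
\gamma(t)\text{ is a center of }\{u,s_t,s_{t'}\},\qquad \gamma(t')\text{ is a center of }\{v,s_t,s_{t'}\}.
\end{equation}
For large $R$ we have $s_t\neq s_{t'}$ by Lemma \ref{centers}. Every geodesic in $(u,s_{t'})$ passes near $\gamma(t')$, and so by (M2) it passes near $\gamma(t)$. Since $\gamma(t)$ is close to $(v,s_t)$, slimness shows that it is close to $(s_t,s_{t'})$ or to $(v,s_{t'})$. In the second case it is a center of $\{u,v,s_{t'}\}$, which bounds $t'-t$ uniformly. Taking $R$ above this bound proves the first half of \eqref{flip}. The second half is symmetric.

Put $c_i=g(s_{iR})$ for $1\le i\le n=\lfloor \ell/R\rfloor-1$. By \eqref{flip}, $\gamma(0)$ is a common center of $\{u,w,v\}$ and $\{u,w,s_{iR}\}$. So Lemma \ref{pull} shows that $x$ is a center of $\{a,c,c_i\}$. In the same way, using $\gamma(\ell)$, it is a center of $\{b,d,c_i\}$. Hence $x$ is a center of $\{a,b,c_i\}$.

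Choose $\alpha_i\in(a,c_i)$ to be a limit of segments ending on $\rho_{c_i}$, as in (M1). Then $\beta_{c_i}$ decreases at unit speed along $\alpha_i$ toward $c_i$. Let $x_i=\pi_{\alpha_i}(b)$, so that $x_i\approx x$ by Lemma \ref{centers}. For $j>i$, the point $\gamma(iR)$ is a common center of $\{u,s_{iR},v\}$ and $\{u,s_{iR},s_{jR}\}$, so $\pi_{\alpha_i}(c_j)\approx x_i$ by (Q). Thus there is a uniform $C$, independent of $n$, with
$$d(x_i,x)\le C\quad\text{for all }i,\qquad d(\pi_{\alpha_i}(c_j),x)\le C\quad\text{for all }i<j.$$
Let $z_i\in\alpha_i$ lie at distance $2C+1$ from $x_i$ in the direction of $c_i$. For $i<j$,
$$\beta_{c_j}(z_i)\ge\beta_{c_j}(\pi_{\alpha_i}(c_j))\ge\beta_{c_j}(x)-C,\qquad \beta_{c_j}(z_j)\le\beta_{c_j}(x)-C-1.$$
So $z_1,\dots,z_n$ are 1-separated points in the ball of radius $3C+1$ about $x$. As $X$ is proper and cocompact, this bounds $n$, and hence $\ell$.
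\end{proof}

For each $x\in X$ choose a nine-point $(N_0,K_0)$-star $\Sigma_x$ at $x$. By Proposition \ref{push} we can define $h:X\to Y$ by
$$h(x)=\text{a point at which }f(\Sigma_x)\text{ is a star}.$$

\begin{lemma}\label{lip}
Given $N,K$, there are $N',K'$ such that if $B$ is an $(N,K)$-star at $x$ with two or three points, then $f(B)$ is an $(N',K')$-star at $h(x)$. Moreover, there is $\Lambda$ such that $d(x,x')\le1$ implies $d(h(x),h(x'))\le\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{stars} there is a triple $A'\subset\Sigma_x$ such that $A'\cup B$ is a star at $x$. Then $f(A'\cup B)$ is a star at some $y$. Both $y$ and $h(x)$ are centers of $f(A')$, so $y\approx h(x)$. For the last statement, take $B$ to be a triple in $\Sigma_{x'}$. Then $h(x)$ and $h(x')$ are both centers of $f(B)$.
\end{proof}

\begin{lemma}\label{proper}
For every $L$ there is $C$ such that $d(h(x),h(x'))\le L$ implies $d(x,x')\le C$.
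\end{lemma}

\begin{proof}
Both $f(\Sigma_x)$ and $f(\Sigma_{x'})$ are stars at $h(x)$. By Lemma \ref{stars} there are $a_1,a_2,a_3\in\Sigma_x$ and $b_1,b_2,b_3\in\Sigma_{x'}$ whose six images are distinct and form a star at $h(x)$. By Lemma \ref{pull}, $x$ is a center of $\{a_1,a_2,b_1\}$ and $x'$ is a center of $\{b_1,b_2,a_1\}$. For $\alpha\in(a_1,b_1)$, Lemma \ref{centers} and (Q) give $x\approx\pi_\alpha(a_2)\approx\pi_\alpha(b_2)\approx x'$.
\end{proof}

It remains to see that $h$ is coarsely onto. The difficulty is that we have no control on the gauge of a geodesic produced by $g$.

\begin{proposition}\label{onto}
The image of $h$ is coarsely dense in $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{stars}, every point of $Y$ is uniformly near a uniformly Morse geodesic $\gamma\in(u,v)$. We show that such a $\gamma$ lies in a uniform neighborhood of $h(\alpha)$, where $\alpha\in(gu,gv)$.

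For $\sigma\in\R$ choose $s_\sigma$ so that $\{u,v,s_\sigma\}$ is a star at $\gamma(\sigma)$, and put $p_\sigma=\pi_\alpha(gs_\sigma)$. By (Q), there is a uniform $\lambda$ such that
$$d(p_\sigma,p_{\sigma'})\le\lambda(|\sigma-\sigma'|+1)\quad\text{for all }\sigma,\sigma'.$$
Suppose that $x\in\alpha$ and $d(h(x),\gamma(\sigma))\le\rho$. In this paragraph, constants may also depend on $\rho$. By Lemma \ref{stars} there are $a_1,a_2,a_3\in\Sigma_x$ such that $\{fa_1,fa_2,fa_3,u,v,s_\sigma\}$ is a six-point star at $\gamma(\sigma)$. By Lemma \ref{pull}, $x$ is close to $(a_1,gu)$ and to $(a_1,gv)$. Hence $x\approx\pi_\alpha(a_1)\approx p_\sigma$, by Lemma \ref{centers} and (Q).

It follows that if $h(\alpha(t))$ and $h(\alpha(t'))$ are within $\rho$ of $\gamma(\sigma)$ and $\gamma(\sigma')$ respectively, then
\begin{equation}\label{speed}
|t-t'|\le\lambda|\sigma-\sigma'|+C(\rho).
\end{equation}
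The function $C(\cdot)$ does not depend on $\gamma$ or $\alpha$, and $\lambda$ does not depend on $\rho$.

Let $I_\rho$ be the set of $\sigma$ such that $\gamma(\sigma)$ is within $\rho$ of some point of $h(\alpha)$. Given $\sigma,\sigma'\in I_\rho$, take $t,t'$ as above. Join $\gamma(\sigma)$ to $h(\alpha(t))$ by a geodesic, continue to $h(\alpha(t'))$ by geodesics through the images of points of $\alpha$ at unit spacing, and return to $\gamma(\sigma')$. By \eqref{speed} this path has length at most
$$2\rho+\Lambda\big(\lambda|\sigma-\sigma'|+C(\rho)+1\big).$$
This is less than $(\Lambda\lambda+1)|\sigma-\sigma'|$ once $|\sigma-\sigma'|$ is large in terms of $\rho$. By (M4), the path then passes within $r_0$ of the middle third of $\gamma([\sigma,\sigma'])$, where $r_0$ is uniform and independent of $\rho$. If also $|\sigma-\sigma'|>3(\rho+r_0)$, this cannot happen on the first or last segment. Putting $r=r_0+\Lambda$, we have found a function $G$, independent of $\gamma$ and $\alpha$, with the following property.
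\begin{enumerate}
\item[$(*)$] If $\sigma,\sigma'\in I_\rho$ and $\sigma'-\sigma\ge G(\rho)$, then the middle third of $[\sigma,\sigma']$ meets $I_r$.
\end{enumerate}

The geodesic $\alpha$ is Morse for some gauge, so Lemma \ref{lip} shows that $h(\alpha)$ lies within some finite, possibly non-uniform, distance $\rho_0$ of $\gamma$. Choose $\sigma(t)$ with $d(h(\alpha(t)),\gamma(\sigma(t)))\le\rho_0$. By Lemma \ref{lip} and \eqref{speed}, $t\mapsto\sigma(t)$ is a quasi-isometric embedding of $\R$ in $\R$. So $I_{\rho_0}$ is unbounded above and below. By $(*)$ with $\rho=\rho_0$, the same is true of $I_r$. By $(*)$ with $\rho=r$, the gaps in $I_r$ have uniformly bounded length. The proposition follows.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{reverse}
The map $h:X\to Y$ is a quasi-isometry, and $\partial_*h=f$.
\end{theorem}

\begin{proof}
By Proposition \ref{onto} there is $k:Y\to X$ with $hk$ at bounded distance from the identity. By Lemma \ref{proper}, $kh$ is also at bounded distance from the identity, and $k$ takes points at distance at most 1 to points at bounded distance. The latter holds for $h$ by Lemma \ref{lip}. Since $X$ and $Y$ are geodesic, both maps are coarsely Lipschitz, so $h$ is a quasi-isometry.

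If $\alpha\in(a,b)$, then by Lemma \ref{lip}, $h(\alpha)$ lies in a bounded neighborhood of a geodesic in $(fa,fb)$. Hence $\partial_*h(a)\in\{fa,fb\}$ for every $b\ne a$. There are at least two choices of $b$, so $\partial_*h(a)=fa$.
\end{proof}

Theorems \ref{forward} and \ref{reverse} give part (b) of the Main Theorem. Part (a) then follows from Lemma \ref{centered}.

\section{Homeomorphisms not induced by quasi-isometries}

\subsection{The spaces}
Let $X_m$ be the universal cover of the Salvetti complex of $G_m$. This CAT(0) cube complex is a union of \emph{blocks}, each the product of a regular tree with $\R^m$. Every vertex lies in exactly two blocks and separates them. We call a vertex at which a geodesic passes from one block to another a \emph{junction} of that geodesic.

A geodesic is $D$-contracting if and only if it meets each block in a segment of length at most $D$. Indeed, a segment in a block lies in a Euclidean plane, which gives one implication. For the other, a ball disjoint from the geodesic contains no junction, so it projects into a single such segment. In particular, two points of $\partial_*X_m$ are joined by a unique geodesic.

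\begin{lemma}\label{criterion}
Let $f:\partial_*X_m\to\partial_*X_{m'}$ be injective, and let $h$ be a Lipschitz map between the vertex sets. Suppose that for each $D$ there is $K$ such that, whenever the geodesic from $a$ to $b$ is $D$-contracting, $h$ maps its junctions to within $K$ of the geodesic from $fa$ to $fb$. Then $f$ is quasi-mobius.
\end{lemma}

\begin{proof}
A triple with $D$-contracting sides has a center $x$ which is a vertex, and $x$ is near a junction of each side. So $h(x)$ is a center of the image triple, with constant depending only on $D$. Now apply \eqref{cr} in both spaces.
\end{proof}

Write $X=X_m$, $Y=X_{m'}$, $P=F_4\times\Z^m$ and $Q=F_4\times\Z^{m'}$. From now on, distances between vertices are measured in the word metric, which is bi-Lipschitz to the CAT(0) metric. The base vertex cuts $X$ into two isometric halves, and likewise $Y$. We define our maps on one half and copy them to the other.

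A \emph{syllable} is a nontrivial element of $P$, and a \emph{word} is a sequence of syllables. The vertices of a half of $X$ form the set $V$ of finite words. Let $|w|$ be the sum of the lengths of the syllables of $w$. For distinct syllables $p,p'$,
$$d(u,uw)=|w|,\qquad d(upw,up'w')=|w|+d(p,p')+|w'|.$$
Let $V_L$ be the set of finite words whose syllables have length at most $L$. For $S\subset V$ closed under taking prefixes, let $\partial S$ be the space of infinite words all of whose finite prefixes lie in $S$. By the description of contracting geodesics, the part of $\mbX$ belonging to this half is the direct limit of the compact spaces $\partial V_L$. Define $W$ and $W_L$ in the same way for $Y$.

\begin{example}\label{spiral}
Enumerate $\Z$ as $0,1,-1,2,\dots$ and enumerate $\Z^2$ along a spiral from the origin. This gives a 2-Lipschitz bijection $\Z\to\Z^2$, and hence a 2-Lipschitz bijection $F_4\times\Z\to F_4\times\Z^2$ preserving the identity. Applying it to each syllable gives a 2-Lipschitz bijection $h:V\to W$. Finite sets of syllables correspond to finite sets, so $h$ induces a homeomorphism $f:\partial_*X_1\to\partial_*X_2$. Junctions go to junctions, and the distance between consecutive ones at most doubles. Hence $f$ is 2-stable, and it is quasi-mobius by Lemma \ref{criterion}. But $X_1$ and $X_2$ are not quasi-isometric.
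\end{example}

The idea for Theorem \ref{counter} is to hide the short syllables of each space inside long syllables of the other, where the quasi-mobius condition asks very little. For this we need to encode words by strings over a finite alphabet. Two words which branch apart at nearby points of a block must receive codes which branch apart promptly, however far out in the block this happens.

\subsection{Diaries}
First, there are an integer $\mu\geq1$ and \emph{tags} $\tau(u)\in\{0,1\}^\N$, for $u\in V$, such that for $u\ne u'$ the tags $\tau(u)$ and $\tau(u')$ differ within their first $\mu\, d(u,u')$ digits. To see this, for each $j\ge0$ color $V$ greedily so that distinct vertices at distance at most $2^j$ have different colors. Since valences are bounded, each color can be written with $\kappa2^j$ binary digits, for a fixed $\kappa$. Concatenate these for $j=0,1,2,\dots$ and take $\mu=4\kappa$. Do the same for $W$, with the same $\mu$, and set
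$$\lambda=2\mu+1,\qquad\Lambda=\lambda+1,\qquad\nu=\Lambda\mu.$$

Fix $e\in V$ and a finite or infinite word $w=w_1w_2\cdots$. We maintain a \emph{stack}, an infinite binary string, which is initially $\tau(e)$. On reading $w_i$, we remove the first $\lambda|w_i|$ digits of the stack and call them $B_i$. We then place the first $2\mu|w_i|$ digits of $\tau(ew_1\cdots w_i)$ at the front of the stack. The \emph{diary} of $w$ is the string
$$\phi_e(w)=*\,B_1\,\#\,B_2\,\#\,B_3\cdots$$
over the alphabet $\{0,1,*,\#\}$. The empty word has the empty diary. This last-in, first-out rule is adapted from \cite{DS,BDS}.

Reading a syllable $p$ adds $\lambda|p|+1$ letters to the diary. Given $w$, the string $\phi_e(wp)$ depends only on $|p|$, and increasing $|p|$ by one extends it by $\lambda$ letters. We give finite strings the metric of the tree of strings.

\begin{lemma}\label{diary}
\begin{enumerate}
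\item If $e\ne e'$ and $w,w'$ are infinite, then $\phi_e(w)$ and $\phi_{e'}(w')$ differ within their first $\nu\, d(e,e')$ letters.
\item If $p\ne p'$ and $w,w'$ are infinite, then the length of the longest common prefix of $\phi_e(upw)$ and $\phi_e(up'w')$ is within $\nu\, d(p,p')$ of the length of $\phi_e(up)$.
\item If $v,v'\in V_L$, then $d(v,v')\le \frac1\lambda d(\phi_e(v),\phi_e(v'))+(4\nu+2)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose two stacks differ within their first $r$ digits. We claim that, whatever infinite words are read next, the strings written from then on differ within their first $\Lambda r$ letters. Let $t$ be the smaller of the lengths of the two next syllables. If the stacks differ within $\lambda t$ digits, the strings differ within $r+1$ letters. Otherwise $r>\lambda t$. If the two lengths are different, then in position $\lambda t+2\le r+1$ one string has $\#$ and the other has a digit. If they are equal, both strings receive $\lambda t+1\le\Lambda t$ letters, and the new stacks differ within $r-\lambda t+2\mu t=r-t$ digits. The claim follows by induction on $r$.

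Part (1) is the claim applied to the initial stacks. For (2), first suppose $|p|\ne|p'|$. Then the diaries first differ just after the end of the shorter of $\phi_e(up)$ and $\phi_e(up')$, and these two lengths differ by at most $\lambda\, d(p,p')$. If $|p|=|p'|$, then $\phi_e(up)=\phi_e(up')$. Since $d(p,p')\le2|p|$, the stacks at this moment differ within $\mu\, d(p,p')$ digits, and the claim applies.

Part (3) is clear if one word is a prefix of the other. Otherwise write $v=upw$ and $v'=up'w'$ with $p\ne p'$, so $d(p,p')\le 2L$. Applying (2) to infinite extensions of these words gives $d(\phi_e(v),\phi_e(v'))\ge\lambda(|w|+|w'|)-4\nu L$, which implies (3).
\end{proof}

Identify the four letters with the free generators of $F_4$. Given $\ell\geq1$ and a string $s$, cut $s$ into pieces of length $\ell$, the last possibly shorter, and regard each piece as a syllable in $F_4\le Q$. Call the resulting word $\code{s}_\ell$. For any $y\in W$, the map $s\mapsto y\code{s}_\ell$ embeds the tree of strings isometrically as a convex subtree of $Y$. All of this applies equally with $V$ and $W$ exchanged.

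\subsection{Constructing the homeomorphism}
We define maps $h:V\to W$ and $k:W\to V$ preserving the empty word. To each $u\in V$ we will assign a \emph{route}, which is a $\Lambda$-Lipschitz map $\gamma_u:\{0,1,2,\dots\}\to W$ with $\gamma_u(0)=h(u)$. We then set
$$h(up)=\gamma_u(|p|).$$
The formula for the metric on $V$ shows that $h$ is $\Lambda$-Lipschitz wherever it has been defined. In the same way, $k$ is determined by routes $\gamma_v$ for $v\in W$.

The routes are assigned in stages. After stage $n$ we will have an integer $L_n>L_{n-1}$ and prefix-closed sets $S_n\subset V$ and $T_n\subset W$. These sets contain those of earlier stages, have syllables of bounded length, and satisfy the following.
\begin{enumerate}
\item[(i)] $S_n=V_{L_n}$ if $n$ is odd, and $T_n=W_{L_n}$ if $n$ is even.
\item[(ii)] The words of $S_n$ have routes with values in $T_n$, and the words of $T_n$ have routes with values in $S_n$. All these routes are constant from some common time on.
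\item[(iii)] The maps $kh$ on $S_n$ and $hk$ on $T_n$ are at bounded distance from the identity.
\end{enumerate}
The bounds may depend on $n$. At stage 0, let $L_0=0$, let $S_0$ and $T_0$ consist of the empty word, and take constant routes. We describe stage $n$ for odd $n$. For even $n$, exchange the roles of the two spaces.

Choose $L=L_n>L_{n-1}$ with $S_{n-1}\subset V_L$, and put $S_n=V_L$. An \emph{exit} of stage $n$ is a word $e\in S_n\setminus S_{n-1}$ whose proper prefixes lie in $S_{n-1}$. Every word of $S_n\setminus S_{n-1}$ is uniquely of the form $ew$, with $e$ an exit and $w\in V_L$. For an exit $e$, the word $h(e)\in T_{n-1}$ is already defined. Since $e$ is within $L$ of $S_{n-1}$, (iii) gives a constant $C$ with $d(kh(e),e)\le C$ for all exits.

Let $\ell=\ell_n$ be an integer larger than $L_{n-1}$ and $2\nu C$. It will be subject to one more lower bound below. Write $\code{\cdot}$ for $\code{\cdot}_\ell$. For an exit $e$ and $w\in V_L$, define
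$$\gamma_{ew}(0)=h(e)\code{\phi_e(w)},\qquad \gamma_{ew}(t)=h(e)\code{\phi_e(wp)}\quad\text{for }t\geq 1,$$
where $p$ is any syllable of length $\min(t,L)$. These are routes, and they give
\begin{equation}\label{hformula}
h(ew)=h(e)\code{\phi_e(w)}\quad\text{for all }w\in V_L.
\end{equation}
Let $\Theta_e$ be the set of all prefixes of the diaries $\phi_e(w)$ with $w\in V_L$, and put
$$T_n=T_{n-1}\cup\{h(e)\code{s} \mid e\text{ an exit},\ s\in\Theta_e\}.$$

We must assign routes to the new words of $T_n$. Call $v=h(e)\code{s}$ \emph{full} if the length of $s$ is a positive multiple of $\ell$. A full word determines $e$ and $s$. Indeed, $h(e)$ is its longest prefix in $T_{n-1}=W_{L_{n-1}}$, and the rest of $v$ gives $s$. Moreover, two distinct exits with the same image under $h$ are within $2C$ of each other, so their diaries differ within $\ell$ letters by Lemma \ref{diary}(1). The proper prefixes of any new word are full or lie in $T_{n-1}$.

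For $s\in\Theta_e$ choose $z_e(s)=ew$, where $w\in V_L$ and $d(\phi_e(w),s)\le\Lambda L$. For empty $s$ take $z_e(s)=e$. By Lemma \ref{diary}(3) there is $C'$, independent of $\ell$, such that
\begin{equation}\label{decode}
d(z_e(s),z_e(s'))\le\tfrac1\lambda d(s,s')+C',\qquad d(z_e(\phi_e(w)),ew)\le C'
\end{equation}
for all $s,s'\in\Theta_e$ and $w\in V_L$. Any two words $x,x'\in V_L$ are joined by an edge path in $V_L$ of length at most $d(x,x')+2L$, passing through their longest common prefix. For a full word $v=h(e)\code{s}$, let $\gamma_v$ follow such a path from $k(v)$ to $z_e(s)$ at unit speed, and then remain constant. The other new words receive constant routes.

We claim that if $\ell$ is large enough, then the route of every full word $v=h(e)\code{s}$ reaches $z_e(s)$ by time $\ell$. If $s$ has length $\ell$, then $k(v)=\gamma_{h(e)}(\ell)$. By (ii) for stage $n-1$, the distance from this point to $kh(e)$, and hence to $e$, is bounded independently of $\ell$. If $s$ is longer, let $s^-$ be $s$ with its last $\ell$ letters removed. By induction on length,
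\begin{equation}\label{lag}
k(v)=z_e(s^-).
\end{equation}
In both cases \eqref{decode} shows that the path has length at most $\ell/\lambda+C''$, with $C''$ independent of $\ell$, $e$ and $s$. Since $\lambda\ge3$, it suffices to take $\ell\ge2C''$. This proves the claim, and (i) and (ii) follow.

For (iii), observe that $k(h(e)\code{s})$ is at bounded distance from $z_e(s)$ for all $e$ and all $s\in\Theta_e$. If $s$ has length less than $2\ell$, this is because both are near $e$. Otherwise it follows from \eqref{lag} for the longest full prefix, together with \eqref{decode} and the Lipschitz property of $k$. Also, $h(z_e(s))$ is within $\Lambda L$ of $h(e)\code{s}$ by \eqref{hformula}. These two facts and the second inequality in \eqref{decode} give (iii), and stage $n$ is complete.

By (i), the maps $h$ and $k$ are now defined everywhere. The sets $S_n$ and $T_n$ are locally finite trees under the prefix relation. Their syllables are bounded, so their tree metrics are bi-Lipschitz to $d$. By (iii), $h$ restricts to a quasi-isometry $S_n\to T_n$ with quasi-inverse $k$, so it induces a homeomorphism $\partial S_n\to\partial T_n$. These homeomorphisms are compatible. By (i), the spaces $\partial S_n$ and $\partial T_n$ are cofinal with the $\partial V_L$ and $\partial W_L$. Taking direct limits on both halves, we obtain a homeomorphism
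$$f:\mbX\to\mbY.$$
By \eqref{hformula}, for an exit $e$ of odd stage $n$ and $w\in\partial V_{L_n}$,
\begin{equation}\label{fformula}
f(ew)=h(e)\code{\phi_e(w)}_{\ell_n}.
\end{equation}

\subsection{The quasi-mobius property}

\begin{proposition}\label{qm}
The maps $f$ and $f^{-1}$ are quasi-mobius.
\end{proposition}

\begin{proof}
The construction is symmetric, so we treat only $f$. We verify the hypothesis of Lemma \ref{criterion} for $h$. Fix $D\ge1$, and suppose that consecutive junctions of the geodesic from $a$ to $b$ are at word distance at most $D$. Let $\eta$ be the geodesic from $fa$ to $fb$. Choose $n_0$ with $L_{n_0}>10\nu\Lambda D$.

If $a$ and $b$ lie in the same half, write $a=upw$ and $b=up'w'$ with $p\ne p'$. Then $d(p,p')\le D$, and all syllables of $w=w_1w_2\cdots$ and $w'=w_1'w_2'\cdots$ have length at most $D$. The junctions are $up$, $up'$ and the longer prefixes of $a$ and $b$.

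Suppose first that $a$ and $b$ lie in different halves, or that $up$ or $up'$ lies in $S_{n_0}$. Then the syllables of $a$ and $b$ are bounded in terms of $D$. So both points lie in the copies of $\partial S_n$, for some $n$ depending only on $D$. On the two copies of $S_n$, joined at the base vertex, $h$ is a quasi-isometry of trees inducing $f$. Hence it maps the junctions into a neighborhood of $\eta$ whose size depends only on $D$.

From now on assume $up,up'\notin S_{n_0}$. Put $x_a=upw_1w_2$ and $x_b=up'w_1'w_2'$. We claim that for some odd stage $n_a>n_0$, we have $a\in\partial S_{n_a}$ and some exit $e_a$ of that stage is a prefix of $x_a$. Let $n>n_0$ be the first stage with $up\in S_n$. If $n$ is odd, take $n_a=n$. If $n$ is even, then $x_a\notin S_n$. Otherwise $up$ and $x_a$ would both be new words of stage $n$, and $w_1$ would have length $\ell_n>D$. So in this case we may take $n_a=n+1$, with $e_a$ equal to $upw_1$ or $x_a$. Define $n_b$ and $e_b$ in the same way. Note that $\ell_{n_a}$ and $\ell_{n_b}$ exceed $10\nu\Lambda D$.

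By \eqref{hformula} and \eqref{fformula}, the images under $h$ of $x_a$ and of all longer prefixes of $a$ lie on the ray from $h(x_a)$ to $fa$. The same holds for $b$. By convexity of the CAT(0) metric, it therefore suffices to show that $\eta$ passes within a distance of $h(up)$ that depends only on $D$.

If $e_a=e_b$, then this word is a prefix of $u$, and $n_a=n_b$. So $fa$ and $fb$ are ends of the same convex tree of strings. By Lemma \ref{diary}(2), they branch within $\nu D$ of $h(up)$, as required.

Suppose $e_a\ne e_b$. If $e_a$ is a prefix of $u$, then $n_a$ is the first stage containing $u$, so $e_a$ is determined by $u$. Hence $e_a$ and $e_b$ are not both prefixes of $u$. Exchanging $a$ and $b$ if necessary, we may assume that $up'$ is a prefix of $e_b$. Then $e_b$ is within $5D$ of $up$ and of $x_a$, so $y=h(e_b)$ is within $5\Lambda D$ of $h(up)$ and of $h(x_a)$. We show that $\eta$ passes near $y$.

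By \eqref{fformula}, $fb$ begins with $yq$, where $q$ is a positive word in $F_4$ of length $\ell_{n_b}$ whose first letter is $*$. If $y$ is not a prefix of $fa$, then it separates $fa$ from $fb$, so it lies on $\eta$. Otherwise $fa$ begins with $yq'$ for some syllable $q'$. Since $h(e_a)$ is also a prefix of $fa$, there are three cases.
\begin{itemize}
\item \emph{$y$ is a proper prefix of $h(e_a)$.} Then $yq'$ is a prefix of $h(x_a)$, so $|q'|\le5\Lambda D<|q|$. Thus $q'\ne q$, and $\eta$ passes through $yq'$, which is within $5\Lambda D$ of $y$.
\item \emph{$h(e_a)$ is a proper prefix of $y$.} Then $q'$ is a piece of a diary other than the first piece, so it is a positive word not containing $*$. Thus $q$ and $q'$ have different first letters, and $\eta$ passes through $y$.
\item \emph{$h(e_a)=y$.} By \eqref{hformula}, $d(e_a,x_a)\le d(y,h(x_a))\le5\Lambda D$, so $d(e_a,e_b)\le10\Lambda D$. By Lemma \ref{diary}(1), the positive words $q$ and $q'$ differ within their first $10\nu\Lambda D$ letters. So $\eta$ passes within $10\nu\Lambda D$ of $y$.
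\end{itemize}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The homeomorphism $f$ and its inverse are quasi-mobius by Proposition \ref{qm}. If either were 2-stable, the Main Theorem would show that $G_m$ and $G_{m'}$ are quasi-isometric, and hence $m=m'$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The pairs $\{(1),(4)\}$ and $\{(2),(3)\}$ suffice, by the Main Theorem and Theorem \ref{forward}. Theorem \ref{counter} rules out $\{(3),(4)\}$. Example \ref{spiral} and its inverse rule out $\{(1),(3)\}$ and $\{(2),(4)\}$. Finally, every homeomorphism of the boundary circle of the hyperbolic plane is 2-stable, but not every one is quasi-mobius. This rules out $\{(1),(2)\}$.
\end{proof}

Our construction stores exponentially many diaries in a single block, which cannot be done in a Euclidean flat. So the conjecture of Charney and Murray may survive in a smaller class of spaces.

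\begin{question}
Let $X$ and $Y$ be proper, cocompact CAT(0) spaces with isolated flats, and let $f:\mbX\to\mbY$ be a homeomorphism such that $f$ and $f^{-1}$ are quasi-mobius. Must $f$ be 2-stable?
\end{question}

\end{document}
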